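\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Dl}{\underline{\mathcal D}}
\newcommand{\Du}{\overline{\mathcal D}}
\newcommand{\ld}{\underline{\operatorname{dens}}}
\newcommand{\ud}{\overline{\operatorname{dens}}}

\title{Inverses of frequently recurrent operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which recurrence properties of an invertible operator are inherited by its inverse. We construct a frequently recurrent weighted shift on $c_0(\Z)$ whose inverse has no nonzero frequently recurrent vector, and an analogous example for upper frequent recurrence. Uniform and reiterative recurrence, in contrast, are always inherited. This answers all parts of a question of Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris. As a consequence, a Banach space with an unconditional basis is reflexive if and only if frequent recurrence passes to inverses on it.

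Our recurrent vectors come from the recurrent arithmetic thickening of Cardeccia and Muro, and the examples exploit a lack of symmetry in that construction. We show that no such asymmetry is available for frequently hypercyclic weighted shifts on $c_0(\Z)$: their inverses are frequently hypercyclic. This answers a question of Bayart and Ruzsa and of Grosse-Erdmann.
\end{abstract}

\maketitle

\section*{Introduction}

Linear dynamics is concerned with the way in which the orbits of an operator $T$ on a Fr\'echet space visit the open sets. The operator is hypercyclic if some orbit visits every nonempty open set, and frequently hypercyclic if some orbit visits each of them along a set of times of positive lower density. Baire's theorem shows that the inverse of an invertible hypercyclic operator is hypercyclic. When they introduced frequent hypercyclicity, Bayart and Grivaux \cite{BayGri06} asked whether the same is true for the new notion. Menet gave a counterexample on $\ell_1$ \cite{Men22}, and counterexamples on the spaces $\ell_p$ for the version with upper density \cite{Men20}.

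Bilateral weighted shifts were the first candidates for such examples. Bayart and Ruzsa \cite{BayRuz15} ruled out the shifts on $\ell_p(\Z)$. On $c_0(\Z)$ they obtained a characterization of frequent hypercyclicity in which exactly one condition is not symmetric under inversion, and they asked whether that condition can be dropped \cite[p.~707]{BayRuz15}. Grosse-Erdmann \cite{Gro19} showed that it can be dropped for upper frequent hypercyclicity. He left open the case of lower density, and with it the inverse problem for frequently hypercyclic shifts on $c_0(\Z)$.

For recurrence one only asks an orbit to come back close to its starting point. Costakis, Manoussos and Parissis \cite{CosManPar14} proved that an invertible operator is recurrent if and only if its inverse is. Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris \cite{BGLP22} studied the stronger notions in which the return times have bounded gaps, positive lower density, positive upper density or positive upper Banach density. These are called uniform, frequent, upper frequent and reiterative recurrence. They asked, for each of the four, whether it passes to the inverse \cite[Question 2.14]{BGLP22}. Grivaux and L\'opez-Mart\'inez \cite[Section 6]{GriLop23} obtained positive answers by means of invariant measures, in particular for the three density notions on separable reflexive spaces. To our knowledge the general question has remained open. The operators of \cite{Men20} do not decide it, since their periodic points are dense. The closest result is that of \cite{Men22}, where the hypercyclic vectors of the inverse are shown to stay away from $0$ along a set of upper density one. Recurrent vectors are not considered there.

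In this article we solve both problems. Our starting point is the method by which Cardeccia and Muro \cite{CarMur24} build frequently recurrent vectors for shifts. Given well separated sets $A_1,A_2,\dots$ of positive lower density, they paste at each point of $A_q$ an initial piece of the very vector that is being built. The support of the resulting vector is called the \emph{recurrent arithmetic thickening} of $(A_q)_q$. They point out that, at a time $m\in A_q$, the piece pasted at $n\in A_p$ only has to be small in terms of $q$, whereas frequent hypercyclicity requires it to be small in terms of both $p$ and $q$. Now, reversing time exchanges the roles of $m$ and $n$. We choose sets $A_q$ for which the two requirements are very different, and then a weight which satisfies the first one and as little else as possible.

The following theorem collects our results. We write $\Dl$ and $\Du$ for the families of sets of positive lower and of positive upper density.

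\begin{theorem}\label{main}
Let $\F=\Dl$ or $\F=\Du$. The scalars may be real or complex.
\begin{enumerate}
\item There is an invertible $\F$-recurrent weighted shift on $c_0(\Z)$ whose inverse has no nonzero $\F$-recurrent vector.
\item A Banach space with an unconditional basis is reflexive if and only if every invertible $\F$-recurrent operator on it has an $\F$-recurrent inverse.
\item The inverse of an invertible uniformly (resp.\ reiteratively) recurrent operator on a Fr\'echet space is uniformly (resp.\ reiteratively) recurrent.
\item An invertible weighted shift on $c_0(\Z)$ is frequently hypercyclic if and only if its inverse is.
\item There is a Banach sequence space with unconditional basis $(e_k)_{k\in\Z}$ on which the backward shift is invertible, mixing and $\F$-hypercyclic, while its inverse has no nonzero $\F$-recurrent vector.
\end{enumerate}
\end{theorem}

Statements (1) and (3) answer the question of \cite{BGLP22}. In (2), the fact that reflexivity is sufficient is due to \cite{GriLop23}. What is new is the converse, which we deduce from (1). Statement (4) answers the question of \cite{BayRuz15,Gro19}, and (5) shows that neither (4) nor Grosse-Erdmann's theorem extends to all sequence spaces with an unconditional basis.

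The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and describes the sets $A_q$ used in all our examples. Section \ref{sec:rec} deals with recurrence. We begin with $c_0(\Z)$ in Theorem \ref{thm:c0}, which contains the main idea, and we transfer that example to $\ell_1$ in Theorem \ref{thm:l1}. The positive results are in Proposition \ref{prop:positive}, and the characterization of reflexivity is Theorem \ref{thm:reflexive}. In Section \ref{sec:fhc} we turn to frequently hypercyclic shifts and prove (4) and (5) in Theorems \ref{thm:fhc} and \ref{thm:means}.

\section{Preliminaries and notation}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$, and all intervals are intervals of integers. For $A\subseteq\Z$ we put
\[
\ld(A)=\liminf_{K\to\infty}\frac{\#(A\cap[1,K])}{K},\qquad
\ud(A)=\limsup_{K\to\infty}\frac{\#(A\cap[1,K])}{K}.
\]
These numbers are not affected by translations or by finite changes of $A$. The upper Banach density of $A\subseteq\N$ is the upper limit of $\#(A\cap I)/\#I$ over intervals $I\subseteq\N$ with $\#I\to\infty$.

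Let $T$ be a continuous self-map of a metrizable space, and let $N_T(x,U)=\{n\in\N:T^nx\in U\}$. Given a family $\F$ of subsets of $\N$, a point $x$ is \emph{$\F$-recurrent} if $N_T(x,U)\in\F$ for every neighbourhood $U$ of $x$. It is \emph{$\F$-hypercyclic} if this holds for every nonempty open set $U$. An operator is $\F$-recurrent if its $\F$-recurrent vectors are dense, and $\F$-hypercyclic if it has an $\F$-hypercyclic vector. We use these notions for $\Dl$, $\Du$ and the other two families mentioned in the introduction. See \cite{GroPer11} for background.

\begin{remark}\label{rem:factor}
If $S$ is continuous, $ST=T'S$ and $x$ is $\F$-recurrent for $T$, then $Sx$ is $\F$-recurrent for $T'$. Indeed, $N_{T'}(Sx,U)=N_T(x,S^{-1}U)$. In particular, if $x$ is $\F$-recurrent for an invertible operator $T$, then so is every vector in $\operatorname{span}\{T^nx:n\in\Z\}$.
\end{remark}

For a positive sequence $v=(v_k)_{k\in\Z}$, let $c_0(v)$ be the space of sequences with $v_kx_k\to0$ as $|k|\to\infty$, normed by $\|x\|=\sup_kv_k|x_k|$. The backward shift is given by $[Bx]_k=x_{k+1}$, so that $Be_k=e_{k-1}$. The map $x\mapsto(v_kx_k)_k$ conjugates $B$ on $c_0(v)$ with the weighted shift on $c_0(\Z)$ with weights $w_k=v_{k-1}/v_k$. Every shift on $c_0(\Z)$ with nonzero weights is conjugate to one of this form, so we work with $B$ on $c_0(v)$.

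\subsection{Separated sets and their differences}\label{sec:sets}

Our sets consist of arithmetic progressions placed in windows that are far from each other, a device taken from the examples in \cite{BayRuz15}. From now on $\F$ is either $\Dl$ or $\Du$, and for $u\ge0$ we put
\[
s_u=8^u\quad\text{if }\F=\Dl,\qquad\qquad s_u=8^{u^2}\quad\text{if }\F=\Du .
\]
For $u\in\N$, let $q(u)\in\N$ be such that $u$ is an odd multiple of $2^{q(u)-1}$. Each value $q$ is taken along a progression of difference $2^q$, and $q(u)>M$ if and only if $u\in2^M\N$. Moreover,
\[
q(u)\le u\le s_u/8,\qquad s_{u-1}\le s_u/8,\qquad 8^{q(u)}\text{ divides }s_u .
\]
With $q=q(u)$, define
\[
W_u=8^q\N\cap\big[s_u,(1+2^{-q})s_u\big],\qquad J_u=\big[s_u-2s_{u-1},(1+2^{-q})s_u\big].
\]
For $q\in\N$, define
\[
A_q=\bigcup_{u:\,q(u)=q}W_u,\qquad P_q=8^q\N+[-q,q],\qquad \rho_q=10q\,8^{-q}.
\]
The \emph{block} centred at $n\in A_q$ is the interval $[n-q,n+q]$.

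\begin{lemma}\label{lem:sets}
The following hold.
\begin{enumerate}
\item[(a)] $A_q\in\F$ and $\min A_q\ge 8^q$ for every $q$.
\item[(b)] The blocks are pairwise disjoint, and those centred in $W_u$ are contained in $[7s_u/8,2s_u]$.
\item[(c)] Let $m\in W_u$ and $q=q(u)$. Suppose that $k<m-q$, and that $k$ is $0$ or belongs to a block. Then either $k$ lies in a block centred in $W_u$ and $m-k\in P_q$, or $k\le2s_{u-1}$ and $m-k\in J_u$.
\item[(d)] For all $q,K\in\N$, the set $P_q+[-q,q]$ has at most $\rho_qK$ elements in $[1,K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound on $\min A_q$ is clear. If $q(u)=q$, then $W_u\subseteq[1,2s_u]$ has at least $16^{-q}s_u$ elements, so $\ud(A_q)\ge16^{-q}/2$. Suppose that $s_u=8^u$. For each large $K$ there is $u$ with $q(u)=q$ and $2s_u\le K<2\cdot8^{2^q}s_u$. Hence $\ld(A_q)\ge16^{-q}8^{-2^q}/2$.

(b) The inclusion follows from $q(u)\le s_u/8$. It separates the blocks that come from different sets $W_u$. Those that come from the same $W_u$ are disjoint because $8^q>2q$.

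(c) By (b), $k$ is not in a block centred in $W_{u'}$ with $u'>u$. If the centre $n$ of its block is in $W_u$, then $n<m$ and $m-n\in8^q\N$, so $m-k\in P_q$. In the remaining cases $0\le k\le2s_{u-1}$, which gives $m-k\in J_u$.

(d) If $8^ql-2q\le K$ with $l\in\N$, then $l\le2K/8^q$, because $2q\le8^q/2$. Each such $l$ contributes at most $4q+1\le5q$ elements.
\end{proof}

\section{Inverses of frequently recurrent operators}\label{sec:rec}

In this section we prove statements (1), (2) and (3) of Theorem \ref{main}.

\subsection{A counterexample in $c_0$}

Let us first describe the idea. At a time $m\in W_u\subseteq A_q$, the part of the vector that has already been shifted past the origin sits at the coordinates $-k$ with $k\in P_q\cup J_u$, by Lemma \ref{lem:sets}(c). So the weight must be small there, but only in terms of $q$. For large $q$ the sets $P_q$ are sparse, and the intervals $J_u$ are rare (if $\F=\Dl$) or thin (if $\F=\Du$). This allows us to keep $v_{-k}$ from tending to $0$ along any set of $\F$, which is what a recurrent vector of the inverse would need.

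\begin{theorem}[Counterexample in $c_0$]\label{thm:c0}
There is a positive sequence $v$ with $\frac12\le v_{k-1}/v_k\le2$ for all $k\in\Z$ such that $B$ is $\F$-recurrent on $c_0(v)$ and $B^{-1}$ has no nonzero $\F$-recurrent vector. Moreover, $B$ has an $\F$-recurrent vector which is the indicator sequence of a set $R$ with $\min R=0$.
\end{theorem}

\begin{proof}
For $q\in\N$ and $k\ge0$, put
\[
D_q=P_q\cup\bigcup_{u:\,q(u)=q}J_u,\qquad
a(k)=\sup_{q\in\N}\,\max\{0,\;q-\operatorname{dist}(k,D_q)\}.
\]
Since $\min D_q\ge\frac34\,8^q\ge q$, the function $a$ is a supremum of $1$-Lipschitz functions that vanish at $0$. Hence it is finite and $1$-Lipschitz, and $a(0)=0$. Define
\[
v_k=2^{-k},\qquad v_{-k}=2^{-a(k)}\qquad(k\ge0).
\]
Then $\frac12\le v_{k-1}/v_k\le2$, so $B$ is bounded and invertible on $c_0(v)$. Also
\begin{equation}\label{eq:small}
v_{-k}\le2^{-q}\quad\text{for every }k\in D_q .
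\end{equation}

\smallskip
\emph{The shift is $\F$-recurrent.} Fix $r\in\N$, and let $R=R_r$ be the set of nonnegative integers determined by
\begin{equation}\label{eq:RAT}
R=\{0\}\cup\bigcup_{p\ge r}\Big(A_p+\big(R\cap[0,p]\big)\Big).
\end{equation}
Since $\min A_p>p$, this equation decides whether $k\in R$ from the knowledge of $R\cap[0,k-1]$, so it has exactly one solution. This is the recurrent arithmetic thickening of \cite{CarMur24}, with the small change that we paste $R\cap[0,p]$ instead of the first $p+1$ elements of $R$.

Let $x=x^r=\sum_{k\in R}e_k$. As $v_k=2^{-k}$ for $k\ge0$, we have $x\in c_0(v)$ and $\|x^r-e_0\|\le2^{-8^r}$. Let $q\ge r$ and $m\in A_q$. We estimate
\[
v_k\,\big|[B^mx-x]_k\big|=v_k\,|x_{m+k}-x_k|
\]
in three ranges.
\begin{itemize}
\item If $|k|\le q$, it is zero. Indeed, the blocks are disjoint and do not contain $0$, so \eqref{eq:RAT} gives $R\cap[m-q,m+q]=m+(R\cap[0,q])$.
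\item If $k>q$, it is at most $v_k\le2^{-q}$.
\item If $k<-q$, then $x_k=0$. If $x_{m+k}\neq0$, then $m+k$ is $0$ or belongs to a block, so $-k\in D_q$ by Lemma \ref{lem:sets}(c). By \eqref{eq:small} the quantity is at most $2^{-q}$.
\end{itemize}
Thus $\|B^mx-x\|\le2^{-q}$ for all $m\in A_q$ and all $q\ge r$. Since $A_q\in\F$, the vector $x^r$ is $\F$-recurrent.

If $z=\sum_jz_je_j$ is finitely supported, then the vectors $\sum_jz_jB^{-j}x^r$ are $\F$-recurrent by Remark \ref{rem:factor}, and they converge to $z$ as $r\to\infty$. Hence $B$ is $\F$-recurrent.

\smallskip
\emph{The weight does not tend to zero to the left along a set of $\F$.} Let $d$ denote $\ld$ if $\F=\Dl$, and $\ud$ if $\F=\Du$. We claim that
\begin{equation}\label{eq:level}
d\big(\{k:a(k)>M\}\big)\longrightarrow0\quad\text{as }M\to\infty .
\end{equation}
Let $M\in\N$. If $a(k)>M$, then $\operatorname{dist}(k,D_q)<q$ for some $q>M$. Therefore $k\in Q_M\cup G_M$, where
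\[
Q_M=\bigcup_{q>M}\big(P_q+[-q,q]\big),\qquad G_M=\bigcup_{u\in2^M\N}\big(J_u+[-u,u]\big).
\]
The bound in Lemma \ref{lem:sets}(d) holds for every $K$, so $\ud(Q_M)\le\sum_{q>M}\rho_q$, which tends to $0$. Since $d(Q_M\cup G_M)\le\ud(Q_M)+d(G_M)$, it remains to estimate $d(G_M)$. Note that
\[
J_u+[-u,u]\subseteq[5s_u/8,\,2s_u].
\]

Suppose that $\F=\Dl$. For $u\in2^M\N$, the set $G_M\cap[1,s_u/2]$ is contained in $[1,2s_{u-2^M}]$. Hence $\ld(G_M)\le4\cdot8^{-2^M}$.

Suppose that $\F=\Du$, and let $s_u/2\le K<s_{u+1}/2$. The intervals of $G_M$ with index larger than $u$ do not meet $[1,K]$, and those with index smaller than $u$ lie in $[1,2s_{u-1}]$. The one with index $u$, if it is present, has at most $2^{-M}s_u+2s_{u-1}+2u+1$ elements. Thus
\[
\frac{\#(G_M\cap[1,K])}{K}\le\frac{2^{-M}s_u+4s_{u-1}+2u+1}{s_u/2}.
\]
Since now $s_{u-1}/s_u\to0$, we get $\ud(G_M)\le2^{1-M}$. This proves \eqref{eq:level}.

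\smallskip
\emph{The inverse has no nonzero $\F$-recurrent vector.} Let $y\in c_0(v)$ with $y_j\ne0$ for some $j$, and consider the neighbourhood $U=\{z:|z_j|>|y_j|/2\}$ of $y$. Then
\[
C:=N_{B^{-1}}(y,U)=\{n\in\N:|y_{j-n}|>|y_j|/2\}.
\]
Since $v_{j-n}y_{j-n}\to0$ as $n\to\infty$, for each $M$ all but finitely many $n\in C$ satisfy $a(n-j)>M$. By \eqref{eq:level} we conclude that $d(C)=0$, that is, $C\notin\F$.
\end{proof}

\subsection{A counterexample in $\ell_1$}

Weighted shifts on $\ell_1(\Z)$ are adjoint operators, so by \cite{GriLop23} they cannot behave in this way. However, the recurrent vector found above has only zeros and ones as coordinates, and so its orbit is an ultrametric space. This lets us move the example to $\ell_1$ by linearization, a technique whose dynamical aspects were studied in \cite{AbbCoiPet21}.

Let $\Omega$ be a metric space with a base point $0$. Its \emph{Lipschitz-free space} $\mathsf F(\Omega)$ is a real Banach space together with an isometry $\delta:\Omega\to\mathsf F(\Omega)$ such that $\delta(0)=0$ and $\delta(\Omega)$ spans a dense subspace. For every Lipschitz map $g$ from $\Omega$ into a Banach space with $g(0)=0$, there is a unique bounded operator $\widehat g$ on $\mathsf F(\Omega)$ with $\widehat g\circ\delta=g$; see \cite{GodKal03}. We will use the following result of \cite{CutDou16}.

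\begin{theorem}[C\'uth, Doucha]\label{thm:CD}
The Lipschitz-free space of an infinite separable ultrametric space is isomorphic to $\ell_1$.
\end{theorem}

\begin{theorem}[Counterexample in $\ell_1$]\label{thm:l1}
There is an invertible $\F$-recurrent operator on $\ell_1$ whose inverse is not $\F$-recurrent.
\end{theorem}

\begin{proof}
Assume first that the scalars are real. Take $v$ and the $\F$-recurrent vector $x=\sum_{k\in R}e_k$ from Theorem \ref{thm:c0}, and let
\[
\Omega=\{0\}\cup\{B^nx:n\in\Z\}\subseteq c_0(v).
\]
This set is countable. It is infinite because the support of $B^nx$ starts at $-n$. For distinct $y,z\in\Omega$ we have $\|y-z\|=\sup\{v_k:y_k\ne z_k\}$, so $\Omega$ is ultrametric. By Theorem \ref{thm:CD}, $\mathsf F(\Omega)$ is isomorphic to $\ell_1$.

The maps $B$ and $B^{-1}$ are Lipschitz on $\Omega$ and fix $0$. Hence there is an invertible operator $T$ on $\mathsf F(\Omega)$ with $T\delta(y)=\delta(By)$ for $y\in\Omega$. The vector $\delta(x)$ is $\F$-recurrent for $T$, and $\operatorname{span}\{T^n\delta(x):n\in\Z\}=\operatorname{span}\delta(\Omega)$ is dense. By Remark \ref{rem:factor}, $T$ is $\F$-recurrent.

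Let $\beta:\mathsf F(\Omega)\to c_0(v)$ be the operator with $\beta\delta(y)=y$ for $y\in\Omega$. It is nonzero and satisfies $\beta T^{-1}=B^{-1}\beta$. If $\mu$ is $\F$-recurrent for $T^{-1}$, then $\beta\mu$ is $\F$-recurrent for $B^{-1}$, and hence $\beta\mu=0$. So all the $\F$-recurrent vectors of $T^{-1}$ lie in the proper closed subspace $\ker\beta$.

For complex scalars, the same argument applies to the complexifications of $\mathsf F(\Omega)$, $T$ and $\beta$.
\end{proof}

\subsection{The properties that survive inversion}

We now prove the positive results, which do not depend on linearity. The proofs of (b) and (c) below adapt to an orbit closure the Baire category arguments used for hypercyclic vectors in \cite[Proposition 20]{BayRuz15} and \cite{BonGro18}.

\begin{proposition}\label{prop:positive}
Let $T$ be a homeomorphism of a complete metric space and let $x$ be a point of the space.
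\begin{enumerate}
\item[(a)] If $x$ is uniformly recurrent for $T$, then it is uniformly recurrent for $T^{-1}$.
\item[(b)] If $x$ is frequently recurrent for $T$, then it is a limit of upper frequently recurrent points of $T^{-1}$.
\item[(c)] If $x$ is reiteratively recurrent for $T$, then it is a limit of reiteratively recurrent points of $T^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the closure of $\{T^nx:n\ge0\}$. In all three cases there are $n_l\to\infty$ with $T^{n_l}x\to x$. Then $T^{-n}x=\lim_lT^{n_l-n}x\in Y$ for every $n$, so $T$ is a homeomorphism of the separable complete space $Y$.

(a) Let $U$ be a neighbourhood of $x$, and let $V\subseteq U$ be a closed neighbourhood of $x$. Since $N_T(x,V)$ has bounded gaps, there is $g$ such that the closed set $\bigcup_{j=0}^gT^{-j}V$ contains the forward orbit of $x$, and therefore contains $Y$. So for every $n$ there is $j\in[0,g]$ with $T^{-(n-j)}x\in U$. Thus $N_{T^{-1}}(x,U)$ has bounded gaps.

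(b) and (c). Let $(V_i)_i$ be a countable base of nonempty open subsets of $Y$. If $T^lx\in V_i$ with $l\ge0$, then $N_T(x,V_i)\supseteq l+N_T(x,T^{-l}V_i)$. Hence $N_T(x,V_i)$ has positive lower density in case (b), and positive upper Banach density in case (c). Let $2\gamma_i$ be this density. In particular, every tail of the forward orbit of $x$ is dense in $Y$.

For $L\in\N$, let $O_{i,L}$ be the set of all $y\in Y$ for which there is an interval $I\subseteq\N$ with
\[
\#I\ge L\qquad\text{and}\qquad\#\{k\in I:T^{-k}y\in V_i\}>\gamma_i\,\#I,
\]
where in case (b) we also require that $\min I=1$. This set is open in $Y$, and it contains $T^mx$ for all large $m$. In case (b) we see this by taking $I=[1,m]$. In case (c) we fix an interval $I'$ with $\#I'\ge L$ and $\#(I'\cap N_T(x,V_i))>\gamma_i\#I'$, and we take $I=m-I'$.

Therefore each $O_{i,L}$ is dense, and by Baire's theorem so is $\bigcap_{i,L}O_{i,L}$. Under $T^{-1}$, the points of this intersection visit every $V_i$ with positive upper density in case (b), and with positive upper Banach density in case (c). Since $x\in Y$, the proof is complete.
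\end{proof}

Statement (3) of Theorem \ref{main} follows from (a) and (c).

\subsection{A characterization of reflexivity}

We recall the following result from \cite{GriLop23}.

\begin{theorem}[Grivaux, L\'opez-Mart\'inez]\label{thm:GL}
Every reiteratively recurrent operator on a separable reflexive Banach space is frequently recurrent.
\end{theorem}

Our two examples show that, in the presence of an unconditional basis, the positive answer to the inverse problem obtained in \cite{GriLop23} cannot be extended to any other space.

\begin{theorem}[Characterization of reflexivity]\label{thm:reflexive}
Let $X$ be a Banach space with an unconditional basis. The following are equivalent:
\begin{enumerate}
\item $X$ is reflexive;
\item every invertible frequently recurrent operator on $X$ has a frequently recurrent inverse;
\item every invertible upper frequently recurrent operator on $X$ has an upper frequently recurrent inverse.
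\end{enumerate}
Moreover, \textup{(2)} and \textup{(3)} fail on every Banach space with a complemented subspace isomorphic to $c_0$ or to $\ell_1$.
\end{theorem}

\begin{proof}
Let $X$ be reflexive and let $T$ be invertible and $\F$-recurrent. Then $T$ is reiteratively recurrent, and so is $T^{-1}$ by Proposition \ref{prop:positive}(c). By Theorem \ref{thm:GL}, $T^{-1}$ is frequently recurrent, and hence $\F$-recurrent. Thus (1) implies (2) and (3).

Suppose now that $X=Y\oplus Z$, with $Y$ isomorphic to $c_0$ or to $\ell_1$. By Theorems \ref{thm:c0} and \ref{thm:l1}, there is an invertible $\F$-recurrent operator $T$ on $Y$ whose inverse is not $\F$-recurrent. A vector $(y,z)$ is $\F$-recurrent for $T^{\pm1}\oplus I$ if and only if $y$ is $\F$-recurrent for $T^{\pm1}$. So $T\oplus I$ is $\F$-recurrent and its inverse is not. This proves the last assertion.

Finally, by James' theorem, a non-reflexive space with an unconditional basis has a complemented subspace isomorphic to $c_0$ or to $\ell_1$ \cite[Section 3.3]{AlbKal06}. Hence each of (2) and (3) implies (1).
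\end{proof}

\section{Inverses of frequently hypercyclic shifts}\label{sec:fhc}

We now ask whether a shift as in Theorem \ref{thm:c0} can be obtained from frequent hypercyclicity. The answer depends on the space.

\subsection{The case of $c_0$}

The following characterization is proved in \cite[Section 6]{Gro19}, extending the invertible case from \cite{BayRuz15}. We state it in terms of $v$.

\begin{theorem}[Bayart, Ruzsa; Grosse-Erdmann]\label{thm:BRG}
Suppose that $B$ is bounded on $c_0(v)$. Then $B$ is frequently hypercyclic if and only if there are positive numbers $\varepsilon_p\to0$ and pairwise disjoint sets $E_p\in\Dl$ such that, for all $p,q\in\N$:
\begin{enumerate}
\item[i)] $|n-m|>p+q$ whenever $n\in E_p$, $m\in E_q$ and $n\ne m$;
\item[ii)] $v_{n+p}\to0$ as $n\to\infty$, $n\in E_p$;
\item[iii)] $v_{n-m+j}<\min\{\varepsilon_p,\varepsilon_q\}$ whenever $n\in E_p$, $m\in E_q$, $n\ne m$ and $|j|\le p$.
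\end{enumerate}
If $B$ is invertible, it is enough to require \textup{iii)} for $j=0$.
\end{theorem}

The question in \cite{BayRuz15,Gro19} is whether ii) can be omitted. We show that iii) already forces ii) outside a set of density zero. The proof rests on the classical fact, also used in \cite{BayRuz15}, that the differences of a set of positive upper density form a set with bounded gaps.

\begin{lemma}\label{lem:drop}
Suppose that $B$ is bounded on $c_0(v)$. Let $(E_p)_p$ be pairwise disjoint nonempty subsets of $\N$, and let $\varepsilon_p\to0$. Assume that $v_{n-m}<\varepsilon_q$ whenever $n\in E_p$, $m\in E_q$ and $p\ne q$. Then for each $p$ there is a set $Z_p$ of density zero such that $v_{n+p}\to0$ as $n\to\infty$, $n\in E_p\setminus Z_p$.
\end{lemma}

\begin{proof}
Let $C\ge1$ be such that $v_{k-1}\le Cv_k$ for all $k$. Fix $p$ and $\gamma>0$, and put
\[
H=\{n\in E_p:v_{n+p}>\gamma\}.
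\]
Given $L\ge0$, choose $q\ne p$ with $C^L\varepsilon_q<\gamma$, and take $m\in E_q$. If $n,n'\in H$ satisfied $n'-n=m+p+i$ with $0\le i\le L$, we would get
\[
\gamma<v_{n+p}=v_{n'-m-i}\le C^iv_{n'-m}<C^L\varepsilon_q<\gamma .
\]
So $H-H$ is disjoint from $[m+p,m+p+L]$, and $\N\setminus(H-H)$ contains arbitrarily long intervals.

Put $t_1=0$. Given $t_1<\dots<t_l$, let $t_{l+1}$ be the right endpoint of an interval of $\N\setminus(H-H)$ with more than $t_l$ elements. Then $t_{l+1}>t_l$, and $t_{l+1}-t_i\notin H-H$ for $i\le l$. Thus the sets $H+t_i$ are pairwise disjoint, and so $l\cdot\#(H\cap[1,K])\le K+t_l$ for all $l$ and $K$. It follows that $H$ has density zero.

Let $H_l$ be the set $H$ that corresponds to $\gamma=1/l$. These sets increase with $l$. Choose $K_1<K_2<\cdots$ such that $\#(H_l\cap[1,K])\le K/l$ for all $K\ge K_l$, and let
\[
Z_p=\bigcup_l\big(H_l\cap[K_l,K_{l+1}-1]\big).
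\]
If $K_l\le K<K_{l+1}$, then $Z_p\cap[1,K]\subseteq H_l$. Hence $Z_p$ has density zero. Finally, if $n\in E_p\setminus Z_p$ and $K_l\le n<K_{l+1}$, then $v_{n+p}\le1/l$.
\end{proof}

\begin{theorem}[Frequently hypercyclic shifts on $c_0$]\label{thm:fhc}
Theorem \ref{thm:BRG} remains true if condition \textup{ii)} is omitted. Consequently, an invertible weighted shift on $c_0(\Z)$ is frequently hypercyclic if and only if its inverse is.
\end{theorem}

\begin{proof}
Suppose that $(E_p)_p$ satisfies i) and iii), or only i) and the case $j=0$ of iii) if $B$ is invertible. Lemma \ref{lem:drop} applies. The sets $E_p\setminus Z_p$ still have positive lower density, they inherit the conditions assumed, and they satisfy ii). This proves the first assertion.

Now let $B$ be invertible and frequently hypercyclic on $c_0(v)$. The reflection $(x_k)_k\mapsto(x_{-k})_k$ conjugates $B^{-1}$ on $c_0(v)$ with $B$ on $c_0(\widetilde v)$, where $\widetilde v_k=v_{-k}$. Exchanging $(n,p)$ with $(m,q)$, we see that the case $j=0$ of iii) for $v$ is the same as the case $j=0$ of iii) for $\widetilde v$. By the first assertion, $B^{-1}$ is frequently hypercyclic. The converse follows by exchanging $v$ and $\widetilde v$.
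\end{proof}

\subsection{The general case}

The symmetry just used is a feature of the supremum norm, which looks at one difference $n-m$ at a time. We now replace it, on the negative coordinates, by a supremum of averages. For $k,K\in\N$, let
\[
\lambda_k=\frac1k\ \text{ if }\F=\Dl,\qquad\lambda_k=1\ \text{ if }\F=\Du,\qquad\Lambda_K=\sum_{k=1}^K\lambda_k .
\]
For a sequence $x=(x_k)_{k\in\Z}$, put
\[
\sigma_K(x)=\frac1{\Lambda_K}\sum_{k=1}^K\lambda_k|x_{-k}|,\qquad
\|x\|=\sup_{k\ge0}2^{-k}|x_k|+\sup_{K\in\N}\sigma_K(x).
\]
Let $X_\F$ be the closure of the finitely supported sequences in the Banach space of all sequences with $\|x\|<\infty$. Then $(e_k)_{k\in\Z}$ is a $1$-unconditional basis of $X_\F$. Since $\Lambda_K\to\infty$, approximation by finitely supported sequences shows that
\begin{equation}\label{eq:means}
\sigma_K(x)\to0\quad\text{for every }x\in X_\F .
\end{equation}
Summation by parts gives
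\begin{equation}\label{eq:abel}
\sigma_K(x)=\frac1{\Lambda_K}\Big(\sum_{l<K}(\lambda_l-\lambda_{l+1})\,l\,\tau_l(x)+\lambda_KK\,\tau_K(x)\Big),\qquad
\tau_l(x)=\frac1l\sum_{k=1}^l|x_{-k}| .
\end{equation}
So $\sigma_K(x)$ is a convex combination of $\tau_1(x),\dots,\tau_K(x)$, in which the coefficient of each fixed $\tau_l(x)$ tends to $0$ as $K\to\infty$.

\begin{theorem}[Counterexample with an unconditional basis]\label{thm:means}
The backward shift is bounded, invertible, mixing and $\F$-hypercyclic on $X_\F$, and $B^{-1}$ has no nonzero $\F$-recurrent vector.
\end{theorem}

\begin{proof}
From $\lambda_{k+1}\le\lambda_k\le2\lambda_{k+1}$ and $\Lambda_{K+1}\le2\Lambda_K$ we obtain
\[
\sigma_K(Bx)\le|x_0|+\sigma_K(x),\qquad\sigma_K(B^{-1}x)\le4\sigma_{K+1}(x).
\]
Together with $|x_{-1}|=\sigma_1(x)$, these inequalities show that $B$ and $B^{-1}$ are bounded. For $k\in\N$ we have $\|e_k\|=2^{-k}$ and $\|e_{-k}\|=\lambda_k/\Lambda_k$, and both tend to $0$. Hence $B$ is mixing by Kitai's criterion \cite[Chapter 3]{GroPer11}.

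Suppose that $y$ is $\F$-recurrent for $B^{-1}$ and that $y_j\ne0$. Then $\{n:|y_{j-n}|>|y_j|/2\}\in\F$. If $\F=\Du$, this gives $\limsup_K\sigma_K(y)>0$. If $\F=\Dl$, it gives $\liminf_l\tau_l(y)>0$, and then $\liminf_K\sigma_K(y)>0$ by \eqref{eq:abel}. Both conclusions contradict \eqref{eq:means}.

It remains to construct an $\F$-hypercyclic vector. We paste along the sets $A_p$ of Subsection \ref{sec:sets}. Let $(y^p)_p$ be a dense sequence in $X_\F$ such that $y^p$ is supported in $[-p,p]$ and has coordinates bounded by $p$. Define
\[
x_{n+j}=y^p_j\quad\text{for }n\in A_p,\ |j|\le p,
\]
and let $x$ vanish outside the blocks. Then $x$ is supported in $\N$ and $|x_k|\le k$ there, so $x\in X_\F$.

Let $m\in W_u$ and $q=q(u)$. The vector $B^mx-y^q$ vanishes on $[-q,q]$, and its other coordinates are $x_{m+k}$. We split them into three groups.

First let $k>q$. If $m+k$ lies in a block centred in $W_u$, then $|x_{m+k}|\le q<k$. If it lies in a block centred in $W_{u'}$ with $u'>u$, then $k\ge7s_{u'}/8-2s_u\ge u'$, and again $|x_{m+k}|\le q(u')\le k$. So these coordinates contribute at most $\sup_{k>q}k2^{-k}$ to the norm.

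Next consider the negative coordinates that come from blocks centred in $W_u$. By Lemma \ref{lem:sets}(c) they are located in $-P_q$, and they are bounded by $q$. By Lemma \ref{lem:sets}(d) and \eqref{eq:abel}, they contribute at most $q\rho_q$.

The remaining nonzero coordinates come from the blocks centred in $W_{u'}$ with $u'<u$. If $p=q(u')$, then $\#W_{u'}\le2s_{u'}/8^p$, and the moduli of the coordinates in each of these blocks add up to at most $p(2p+1)\le8^p/2$. So the sum of the moduli of all the remaining coordinates is at most $\sum_{u'<u}s_{u'}\le2s_{u-1}$. By Lemma \ref{lem:sets}(c) they are located at positions $-k$ with $k\in J_u$, and hence $k\ge s_u/2$. Their contribution is therefore at most
\[
\eta_u:=2s_{u-1}\,\frac{\lambda_{s_u/2}}{\Lambda_{s_u/2}} .
\]
If $\F=\Dl$, then $\eta_u\le1/\Lambda_{s_u/2}$. If $\F=\Du$, then $\eta_u=4s_{u-1}/s_u$. In both cases $\eta_u\to0$.

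Since $u\ge q(u)$, we have shown that
\[
\sup_{m\in A_q}\|B^mx-y^q\|\le\sup_{k>q}k2^{-k}+q\rho_q+\sup_{u\ge q}\eta_u\longrightarrow0\qquad(q\to\infty).
\]
Every tail of $(y^q)_q$ is dense and $A_q\in\F$, so $x$ is $\F$-hypercyclic.
\end{proof}

\section{Final remarks}

Our results determine exactly what can be lost under inversion among the four notions of recurrence. By Proposition \ref{prop:positive}, nothing is lost for uniform and for reiterative recurrence. The inverse of a frequently recurrent operator is upper frequently recurrent, and the inverse of an upper frequently recurrent operator is reiteratively recurrent. By Theorem \ref{thm:c0}, neither of the last two conclusions can be improved within this scale.

Theorem \ref{thm:reflexive} also provides counterexamples on spaces such as $L_1[0,1]$ and $C[0,1]$. It gives no information about non-reflexive spaces that contain neither $c_0$ nor $\ell_1$.

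\smallskip
\textbf{Question 1.} Does frequent recurrence pass to inverses on the James space?

\smallskip
Frequent hypercyclicity of weighted shifts passes to inverses on $\ell_p(\Z)$ by \cite{BayRuz15}, and on $c_0(\Z)$ by Theorem \ref{thm:fhc}. The norm used in Theorem \ref{thm:means}, unlike these, is far from being invariant under permutations of the coordinates.

\smallskip
\textbf{Question 2.} Let $X$ be a Banach sequence space in which $(e_k)_{k\in\Z}$ is a symmetric basis. Is the inverse of every invertible frequently hypercyclic weighted shift on $X$ frequently hypercyclic?

\end{document}
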